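\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rank}{rank}
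\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title[A theorem of Browning and Schindler]{Strong approximation and a theorem of Browning and Schindler: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Browning and Schindler proved strong approximation for a family of norm form varieties over $\QQ$, and deduced a fibration theorem in rank three. We give a short proof of their strong approximation theorem, based on lattice point counting, Brun's pure sieve and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short and elementary treatment of the arithmetic behind the following theorem of Browning and Schindler \cite[Thm.~1.1]{BS}.

\begin{theorem}\label{thm:fib}
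Let $f:X\to\PP^1_\QQ$ be a dominant morphism, where $X$ is smooth, proper and geometrically irreducible over $\QQ$ and the geometric generic fibre is rationally connected. Assume that
\begin{enumerate}
\item $\rank(f)\leq 3$, and the fibre above some rational point is not split;
\item $X_c(\QQ)$ is dense in $X_c(\A_\QQ)^{\Br(X_c)}$ for all rational points $c$ of some Hilbert subset of $\PP^1_\QQ$.
\end{enumerate}
Then the rational points of $X$ are dense in $X(\A_\QQ)^{\Br(X)}$.
\end{theorem}

Here a fibre is split if it contains a geometrically integral open subset, and $\rank(f)$ is the total degree of the closed points with non-split fibre. The theorem belongs to the fibration method of Harpaz and Wittenberg \cite{HW}, who used work of Matthiesen \cite{M} to treat any rank when all of these points are rational. Harpaz, Wei and Wittenberg \cite{HWW} have since treated rank at most $2$ over any number field, together with some cases of rank $3$ in which the splitting fields of the fibres are restricted. Further special families are covered by Shute \cite{Sh} and by Achenjang and Woo \cite{AW}.

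Theorem \ref{thm:fib} rests on the arithmetic of an explicit variety. Let $L$ be a quadratic field and let $\delta\in L^*$. Let $K_1$ and $K_2$ be number fields of degrees $n_1$ and $n_2$, with $L\subset K_1$. We write
$$
N=N_{K_1/L},\quad N_1=N_{K_1/\QQ},\quad N_2=N_{K_2/\QQ},\quad
\ell(x)=\tfrac12\Tr_{L/\QQ}(\delta x),
$$
and we use integral bases to view these maps as polynomials. Let $V\subset\AA_\QQ^{n_1+n_2}$ be the hypersurface
\begin{equation}\label{eq:V}
\ell(N(y))=N_2(w).
\end{equation}
Over $\overline\QQ$ the form $N_i$ is a product of $n_i$ independent linear forms. Let $W\subset V$ be obtained by removing the points at which $N_1(y)=N_2(w)=0$, and the points at which $N_1(y)$ or $N_2(w)$ has two vanishing linear factors.

Strong approximation off a finite set of places $\Sigma$ means that $W(\QQ)$ is dense in the space $W(\A_\QQ^\Sigma)$ of ad\`elic points away from $\Sigma$. As in \cite{BS}, nothing is asserted if $W(\QQ_\nu)=\emptyset$ for some $\nu\in\Sigma$. Our main task is to prove the following result, which is \cite[Thm.~1.2]{BS}.

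\begin{theorem}\label{thm:SA}
The variety $W$ satisfies strong approximation off $\Sigma$, for every finite set of places $\Sigma\neq\emptyset$.
\end{theorem}

The only earlier proof known to us is that of \cite{BS}, which builds on the analysis of Browning and Heath-Brown \cite{BHB}, itself inspired by Fouvry and Iwaniec \cite{FI}. In \cite{BHB} and \cite{BS} one puts $y=uv$, with $u$ only a little larger than $v$, and approximates the function on $\fo_L$ which counts representations by $N(u)$. This calls for a mean square theorem on the distribution of that function in residue classes, and leads to a singular integral and a singular series. In \cite{BS} the norms must also be made square-free, and completing the resulting singular series is a substantial part of the work.

We keep the substitution $y=uv$, but we take $v$ to be extremely small and approximate the other side of \eqref{eq:V}. Restrict $w$ so that $N_2(w)$ has no small prime factors, apart from some fixed bad primes. Since the norm is a group homomorphism, these values $N_2(w)$ are distributed in progressions to small moduli just like ordinary integers without small prime factors. When $v$ is small, one application of Cauchy--Schwarz shows that this is all one needs to know about $K_2$. It then remains to make $\ell(N(uv))$ free of small prime factors, which is a sieve problem for one polynomial in $u$. A single sieve lemma supplies every count in the argument, including the square-freeness. There is no singular series or singular integral to analyse, and no result of \cite{BHB} or \cite{BS} is used.

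The ingredients have well-known precedents. The use of a very short variable in a bilinear sum is familiar from the orthogonality criterion of Daboussi and K\'atai \cite{K} and of Bourgain, Sarnak and Ziegler \cite{BSZ}. Integers without small prime factors form the Cram\'er--Granville model \cite{G} for the primes, which is applied to binary quadratic forms in \cite{GS} and \cite{AW}.

In \S\ref{s:deduce} we deduce Theorem \ref{thm:fib} from Theorem \ref{thm:SA} and \cite{HW}, and in \S\ref{s:integer} we reduce Theorem \ref{thm:SA} to a statement about integer points. These two steps follow \cite{BS}. The sieve lemma is proved in \S\ref{s:sieve}, the approximation is made in \S\ref{s:approx}, and the proof is completed in \S\ref{s:bilinear}.

\section{Deduction of Theorem \ref{thm:fib}}\label{s:deduce}

We begin with the geometry of $W$.

\begin{lemma}\label{lem:W}
A point of $V$ lies in $W$ if and only if each of $N_1(y)$ and $N_2(w)$ has at most one vanishing linear factor. For every place $\nu$, the points with $N_1(y)N_2(w)\neq0$ are dense in $W(\QQ_\nu)$.
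\end{lemma}

\begin{proof}
Take the linear factors as coordinates over $\overline\QQ$. Then \eqref{eq:V} reads
\begin{equation}\label{eq:split}
\tfrac12\delta\, y_1\cdots y_h+\tfrac12\delta'\, y_{h+1}\cdots y_{2h}=w_1\cdots w_{n_2},
\end{equation}
where $h=n_1/2$ and $\delta'$ is the conjugate of $\delta$. If $N_1(y)=N_2(w)=0$ then two of the three monomials vanish. Hence so does the third, and two of the $y_i$ are zero. This proves the first claim. At a point of $W$ one of the monomials on the left is non-zero, so $W$ is smooth. No coordinate divides the polynomial defining \eqref{eq:split}, so $N_1N_2$ does not vanish on any component of $W$. The second claim now follows from the implicit function theorem.
\end{proof}

Let $P_1,\dots,P_r\in\QQ[t]$ be distinct monic irreducible polynomials, and let $a_i$ be the class of $t$ in $k_i=\QQ[t]/(P_i)$. Given finite extensions $L_i/k_i$ and elements $b_i\in k_i^*$, Harpaz and Wittenberg \cite[\S9.2.2]{HW} consider the variety over $\QQ$ defined by
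\begin{equation}\label{eq:HW}
b_i(\lambda-a_i\mu)=N_{L_i/k_i}(x_i)\quad(1\leq i\leq r),\qquad(\lambda,\mu)\neq(0,0),
\end{equation}
and by the condition that each $N_{L_i/\QQ}(x_i)$ has at most one vanishing linear factor. We need three of their results. In the last two, $f$ satisfies the hypotheses of Theorem \ref{thm:fib} other than (1).

\begin{itemize}
\item[(a)] If \eqref{eq:HW} satisfies strong approximation off every place, for all $L_i$ and $b_i$, then \cite[Conj.~9.1]{HW} holds for $P_1,\dots,P_r$. This is \cite[Cor.~9.10]{HW}.
\item[(b)] Suppose that the fibre of $f$ at infinity is split, that $P_1,\dots,P_r$ define the points with non-split fibre, and that $\deg P_1=1$. If \cite[Conj.~9.1]{HW} holds for $P_1,\dots,P_r$, then $X(\QQ)$ is dense in $X(\A_\QQ)^{\Br(X)}$. This is \cite[Cor.~9.24]{HW}, whose geometric hypotheses are verified in the proof of \cite[Cor.~9.25]{HW}.
\item[(c)] If all non-split fibres of $f$ lie above rational points, then $X(\QQ)$ is dense in $X(\A_\QQ)^{\Br(X)}$. This is \cite[Thm.~9.28]{HW}.
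\end{itemize}

Suppose that $r=2$, that $k_1=\QQ$ and that $k_2=L$ is quadratic. The map $(\lambda,\mu)\mapsto x=b_2(\lambda-a_2\mu)$ is a linear isomorphism from $\QQ^2$ to $L$. Since the trace form is non-degenerate, we have $b_1(\lambda-a_1\mu)=\frac12\Tr_{L/\QQ}(\delta x)$ for some $\delta\in L^*$. Eliminating $(\lambda,\mu)$ from \eqref{eq:HW} therefore gives \eqref{eq:V}, with $K_1=L_2$ and $K_2=L_1$. The condition $(\lambda,\mu)\neq(0,0)$ is redundant, since it fails only when both monomials on the left of \eqref{eq:split} vanish. By Lemma \ref{lem:W} the variety \eqref{eq:HW} is isomorphic to $W$. Thus (a) and Theorem \ref{thm:SA} have the following consequence.

\begin{corollary}\label{cor:HW}
The conjecture \cite[Conj.~9.1]{HW} is true over $\QQ$ for one linear and one irreducible quadratic polynomial.
\end{corollary}

To prove Theorem \ref{thm:fib}, choose the coordinate on $\PP^1_\QQ$ so that the fibre at infinity is split. By hypothesis (1), either the points with non-split fibre are all rational, or they consist of one rational point and one quadratic point. The first case is (c), and the second follows from (b) and Corollary \ref{cor:HW}.

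\section{From strong approximation to integer points}\label{s:integer}

Rescaling $y$, we may assume that $\delta\in2\fo_L$, so that $\ell(\fo_L)\subset\ZZ$ and \eqref{eq:V} has integer coefficients. Put $D=2n_1+n_2$. From now on $S$ is a finite set of primes which contains the primes $p\leq D$, the primes dividing $N_{L/\QQ}(\delta)$, and the primes that ramify in $K_1$ or $K_2$. We write $|\cdot|$ for the sup norm with respect to an integral basis. We shall prove the following statement.

\begin{theorem}\label{thm:int}
For each $\nu\in S\cup\{\infty\}$ let $(y_\nu,w_\nu)\in V(\QQ_\nu)$ satisfy $N_1(y_\nu)N_2(w_\nu)\neq0$, and assume that this point is integral if $\nu\in S$. Let $M$ be a positive integer whose set of prime divisors is $S$, and let $\ve>0$. Then for every sufficiently large real number $T$ there is a solution $(y,w)\in\fo_{K_1}\times\fo_{K_2}$ of \eqref{eq:V} such that
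\begin{itemize}
\item[(i)] $y\equiv y_p$ and $w\equiv w_p$ modulo $M\ZZ_p$, for all $p\in S$;
\item[(ii)] $|T^{-2/n_1}y-y_\infty|<\ve$ and $|T^{-1/n_2}w-w_\infty|<\ve$;
\item[(iii)] $p^2\nmid N_1(y)$ and $p^2\nmid N_2(w)$, for all primes $p\notin S$.
\end{itemize}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:SA}]
The gradient of a product of independent linear forms vanishes exactly where two of the forms do. By Lemma \ref{lem:W}, the equation \eqref{eq:V} and the conditions $\nabla N_1(y)\neq0$ and $\nabla N_2(w)\neq0$ therefore define a model $\cW$ of $W$ over $\ZZ$.

Suppose that $p$ is unramified in a number field $K$. The linear factors of $N_{K/\QQ}$ modulo $p$ are then independent, and they are the ring homomorphisms $\fo_K\to\overline\FF_p$. The number which vanish at $x\in\fo_K$ is the sum of the residue degrees of the primes above $p$ that divide $x$. Hence
\begin{equation}\label{eq:factors}
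\#\{\phi:\fo_K\to\overline\FF_p\ :\ \phi(x)=0\}\leq\val_p(N_{K/\QQ}(x)).
\end{equation}
In particular (iii) implies that $(y,w)\in\cW(\ZZ_p)$ for all $p\notin S$.

We may assume that $W(\A_\QQ)\neq\emptyset$, and then, by projection, that $\Sigma=\{\nu_0\}$. Take an ad\`elic point $(y_\nu,w_\nu)$ and any sufficiently large $S$, which contains $\nu_0$ if $\nu_0$ is finite. We need a rational point which lies in $\cW(\ZZ_p)$ for $p\notin S$, and which is close to $(y_\nu,w_\nu)$ for all $\nu\in S\cup\{\infty\}$ other than $\nu_0$. By Lemma \ref{lem:W} we may assume that $N_1(y_\nu)N_2(w_\nu)\neq0$ for $\nu\in S\cup\{\infty\}$. For any $S$-unit $s$, the map
$$
s\cdot(y,w)=(s^{2n_2}y,s^{n_1}w)
$$
is an automorphism of $W$ which preserves $\cW(\ZZ_p)$ for $p\notin S$. Thus we may also assume that $(y_p,w_p)$ is integral for $p\in S$.

Apply Theorem \ref{thm:int} with $M$ highly divisible and $\ve$ small. If $\nu_0=\infty$, then $(y,w)$ is the required point. If $\nu_0$ is a prime $p_0$, let $s$ be a large power of $p_0$ which is congruent to $1$ modulo the part of $M$ prime to $p_0$, and take $T=s^{n_1n_2}$. The required point is then $s^{-1}\cdot(y,w)=(T^{-2/n_1}y,T^{-1/n_2}w)$.
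\end{proof}

\section{Sieving norm forms}\label{s:sieve}

In this section $K$ is a number field of degree $n$, with $\fo_K=\ZZ^n$ and $K\otimes\RR=\RR^n$. Let $B\subset\RR^n$ be a closed cube on which $N_{K/\QQ}$ does not vanish, and let $\cC=\RR_{>0}B$ be the cone over it. For $k\geq1$ put
$$
r(k)=\#\{x\in\fo_K\cap\cC:|N_{K/\QQ}(x)|=k\}.
$$
Implied constants may depend on $K$, $B$ and $D$. The last bound in the next lemma is a simple form of the estimates in \cite[Lemma 3.1]{M} and \cite[Lemma 4.2]{BS}.

\begin{lemma}\label{lem:r}
We have $r(k)\ll\tau(k)^n$, where $\tau$ is the divisor function. For $T,z\geq2$ we have
$$
\sum_{k\leq T}r(k)^2\ll T(\log T)^{O(1)}
\quad\text{and}\quad
\sum_{p>z}\ \sum_{\substack{k\leq T\\ p^2\mid k}}r(k)\ll\frac Tz.
$$
\end{lemma}

\begin{proof}
The set $B'=\{x\in\cC:|N_{K/\QQ}(x)|=1\}$ is compact. Two generators in $\cC$ of the same ideal differ by a unit in the compact set $B'B'^{-1}$, and there are finitely many such units. Thus $r(k)$ is at most a constant times the number of ideals of norm $k$, which is at most $\tau(k)^n$. The mean square bound follows from the standard bound for the moments of $\tau$.

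An ideal whose norm is divisible by $p^2$ has a divisor of norm at least $p^2$ which is a product of at most two primes above $p$. There are $O(1)$ such divisors, and there are $O(t)$ non-zero ideals of norm at most $t$, for any $t>0$. The inner sum in the last bound is therefore $O(T/p^2)$, which suffices.
\end{proof}

Write $\rho(E)$ for the density of a periodic set $E\subset\ZZ^n$. Given $z\geq2$, put
$$
P(z)=\prod_{\substack{p\leq z\\ p\notin S}}p,\qquad
E^\flat=\{x\in E: p^2\nmid N_{K/\QQ}(x)\text{ for all }p>z\}.
$$
Fix a bounded region $R\subset\cC$ with piecewise smooth boundary, on which implied constants may also depend. The next result is an instance of Brun's pure sieve.

\begin{lemma}\label{lem:sieve}
Let $T$ be large and let $2\leq z\leq\exp((\log T)^{1/3})$. Let $A\subset\ZZ^n$ be a union of residue classes to a modulus $q\leq z$. Let $F\in\ZZ[x_1,\dots,x_n]$ have degree at most $D$ and be non-zero modulo every prime $p\notin S$. Put
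$$
E=\{x\in A:\gcd(F(x),P(z))=1\}.
$$
Then, uniformly in $A$, $F$ and $0\leq t\leq T$, we have
\begin{equation}\label{eq:sieve}
\#(E\cap t^{1/n}R)=\rho(E)\vol(R)\,t+O(T/z),
\end{equation}
and $\#(E^\flat\cap t^{1/n}R)$ is given by the same expression. If all prime factors of $q$ lie in $S$, then $\rho(E)\gg\rho(A)(\log z)^{-D}$.
\end{lemma}

\begin{proof}
Let $j=\lceil\sqrt{\log T}\,\rceil$. For $d\mid P(z)$ let $\omega(d)$ be the number of prime factors of $d$, and put $A_d=\{x\in A:d\mid F(x)\}$. The Bonferroni inequalities give
\begin{equation}\label{eq:bonf}
\Big|\one_E-\sum_{\omega(d)<j}\mu(d)\one_{A_d}\Big|\leq\sum_{\omega(d)=j}\one_{A_d}.
\end{equation}
Any residue class to any modulus $q'$ has $\vol(R)t/q'^n+O(T^{1-1/n})$ points in $t^{1/n}R$. If $\omega(d)\leq j$, then $A_d$ is a union of classes modulo $qd\leq z^{j+1}$, whence
$$
\#(A_d\cap t^{1/n}R)=\rho(A_d)\vol(R)\,t+O(z^{n(j+1)}T^{1-1/n}).
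$$
There are at most $z^j$ such $d$. Since $z^j\leq\exp(2(\log T)^{5/6})$, these errors add up to $O(T/z)$. We now sum \eqref{eq:bonf} over the lattice points of $t^{1/n}R$, and also average it over a period. Comparing the results gives
$$
\#(E\cap t^{1/n}R)-\rho(E)\vol(R)\,t\ll\frac Tz+T\sum_{\omega(d)=j}\rho(A_d).
$$
For $p\notin S$ the polynomial $F$ has at most $Dp^{n-1}$ zeros modulo $p$. Hence
$$
\sum_{\omega(d)=j}\rho(A_d)\leq\frac1{j!}\Big(\sum_{p\leq z}\frac Dp\Big)^j
\leq\Big(\frac{3D\log z}{j}\Big)^j\leq e^{-j}\leq\frac1z,
$$
and \eqref{eq:sieve} follows. By Lemma \ref{lem:r}, passing to $E^\flat$ removes $O(T/z)$ points. Under the final hypothesis, the Chinese remainder theorem gives $\rho(E)\geq\rho(A)\prod_{D<p\leq z}(1-D/p)$, and Mertens' estimate completes the proof.
\end{proof}

\section{An approximating function}\label{s:approx}

We now fix the data in Theorem \ref{thm:int}, on which all implied constants may depend, and let $T\to\infty$. Put
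$$
H=\exp((\log T)^{1/4}),\qquad U=T/H,\qquad z=H^3,\qquad P=P(z).
$$
Any fixed power of $\log T$ is $H^{o(1)}$.

We first specify the elements $w$ to be counted. Write $\fo_p=\fo_{K_2}\otimes\ZZ_p$ and define
$$
G_p=\begin{cases}
w_p(1+M\fo_p)&\text{if }p\in S,\\
\fo_p^*&\text{if }p\mid P,
\end{cases}
\qquad \Gamma_p=N_2(G_p).
$$
Thus $G_p\subset\fo_p$ is a multiplicative translate of an open subgroup of $\fo_p^*$. The norm of this subgroup is an open subgroup of $\ZZ_p^*$, since it contains the $n_2$th powers of all elements of $\ZZ_p^*$ close to $1$. Hence $\Gamma_p$ is compact and open in $\ZZ_p$. For $p\mid P$ we have $\Gamma_p=\ZZ_p^*$, because the norm is surjective on units in an unramified extension of local fields. Let
\begin{align*}
E_2&=\{w\in\fo_{K_2}: w\in G_p\text{ for all }p\mid MP\},\\
E_0&=\{k\in\ZZ: k\in\Gamma_p\text{ for all }p\mid MP\}.
\end{align*}

Fix a power $m$ of $M$, independent of $T$ and divisible by $M$, such that $G_p$ and $\Gamma_p$ are unions of classes modulo $m$ for all $p\in S$. Since $\ell(N(y_p))=N_2(w_p)$ lies in the open set $\Gamma_p$, we can also arrange that
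\begin{equation}\label{eq:m}
y\equiv y_p\bmod{m\ZZ_p}\quad\Longrightarrow\quad\ell(N(y))\in\Gamma_p\qquad(p\in S).
\end{equation}
Both $E_2$ and $E_0$ are sets of the kind treated in Lemma \ref{lem:sieve}, with $q=m$. For the first we take $K=K_2$ and $F=N_2$, and for the second $K=\QQ$ and $F(k)=k$.

At the real place, put $c=N_2(w_\infty)\neq0$. Choose a closed cube $B_2$ centred at $w_\infty$ on which $N_2$ does not vanish, with cone $\cC_2$, and choose $0<\theta<1$, such that
\begin{equation}\label{eq:cone}
w\in\cC_2,\quad|N_2(w)/c-1|<\theta\quad\Longrightarrow\quad|w-w_\infty|<\ve.
\end{equation}
This holds once $B_2$ and $\theta$ are small, since if $w=sb$ with $s>0$ and $b\in B_2$, then $s^{n_2}=N_2(w)/N_2(b)$ is close to $1$. Note that $N_2$ has the sign of $c$ throughout $\cC_2$. Let $R_2=\{w\in\cC_2:|N_2(w)|\leq1\}$, and define
$$
\lambda(k)=\#\{w\in E_2^\flat\cap\cC_2:N_2(w)=k\},\qquad
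\kappa=\frac{\rho(E_0)}{\rho(E_2)\vol(R_2)}.
$$
Lemma \ref{lem:sieve} shows that $0<\kappa\ll(\log z)^D$. We shall approximate $\kappa\lambda$ by the indicator function of $E_0$, and so for $k\in\ZZ$ we put
$$
g(k)=\begin{cases}
\kappa\lambda(k)-\one_{E_0}(k)&\text{if }0<k/c\leq2T,\\
0&\text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{lem:g}
We have $\sum_k(|g(k)|+g(k)^2)\ll TH^{o(1)}$. Uniformly for all finite arithmetic progressions $I\subset\ZZ$ with common difference $d\leq z/m$, we have
$$
\sum_{k\in I}g(k)\ll TH^{-3+o(1)}.
$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:r}. For the second we may assume, on taking the difference of two sums, that $I$ consists of the integers $k\equiv b\bmod d$ which have the sign of $c$ and satisfy $|k|\leq t$, where $0\leq t\leq2|c|T$.

A continuous surjective homomorphism of compact groups carries Haar probability measure to Haar probability measure. Moreover, multiplication by a unit preserves additive measure. It follows that
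$$
N_2:\prod_{p\mid MP}G_p\longrightarrow\prod_{p\mid MP}\Gamma_p
$$
carries normalised additive measure to normalised additive measure. Since $d\leq z$, every prime factor of $d$ divides $MP$. Hence the proportion of $w\in E_2$ with $N_2(w)\equiv b\bmod d$ is exactly the proportion of $k\in E_0$ with $k\equiv b\bmod d$. Call it $\sigma$. Two applications of Lemma \ref{lem:sieve}, with $q=md$ and with $2|c|T$ in place of $T$, now give
\begin{align*}
\sum_{k\in I}\lambda(k)&=\sigma\rho(E_2)\vol(R_2)\,t+O(T/z),\\
\sum_{k\in I}\one_{E_0}(k)&=\sigma\rho(E_0)\,t+O(T/z).
\end{align*}
By the choice of $\kappa$, the main terms cancel in the sum of $g(k)$.
\end{proof}

\section{The bilinear sum}\label{s:bilinear}

\subsection{A mean square estimate}

If a function has small sums over progressions, then its compositions with independent linear forms are nearly orthogonal. The following lemma makes this precise. In its statement $g$ and $U,H\geq1$ are arbitrary.

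\begin{lemma}\label{lem:orth}
Let $\ell_1,\dots,\ell_J$ be non-zero, pairwise non-proportional binary linear forms, with integer coefficients of modulus at most $H$. Let $g:\ZZ\to\RR$ have finite support, and suppose that $|\sum_{k\in I}g(k)|\leq\Delta$ for every finite arithmetic progression $I$ with common difference at most $2H^2$. Then
$$
\sum_{\substack{x\in\ZZ^2\\|x|\leq U}}\Big(\sum_{i=1}^Jg(\ell_i(x))\Big)^2
\leq3JU\sum_kg(k)^2+J^2\Delta\sum_k|g(k)|.
$$
\end{lemma}

\begin{proof}
The left hand side is
$$
\sum_{i,j}\ \sum_kg(k)\sum_{\substack{|x|\leq U\\ \ell_i(x)=k}}g(\ell_j(x)).
$$
The innermost sum runs over at most $3U$ points, which accounts for the terms with $i=j$. These points form a progression whose step is a primitive vector $\xi\in\ZZ^2$, with $\ell_i(\xi)=0$ and $|\xi|\leq H$. If $j\neq i$, then $\ell_j$ maps them bijectively onto a progression with common difference $|\ell_j(\xi)|\in[1,2H^2]$. The innermost sum then has modulus at most $\Delta$.
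\end{proof}

\subsection{Choice of the variables}

Choose closed cubes $B_1,B_0\subset K_1\otimes\RR$, centred at $y_\infty$ and $1$ respectively, on which $N_1$ does not vanish. Since $\ell(N(y_\infty))=c$, we may take them so small that
\begin{equation}\label{eq:cubes}
|y-y_\infty|<\ve\quad\text{and}\quad|\ell(N(y))/c-1|<\theta\qquad\text{for all }y\in B_1B_0.
\end{equation}
Let $\cU$ be the set of $u\in\fo_{K_1}\cap U^{2/n_1}B_1$ such that
$$
u\equiv y_p\bmod{m\ZZ_p}\ \ (p\in S),\qquad\gcd(N_1(u),P)=1,\qquad p^2\nmid N_1(u)\ \ (p>z).
$$
The short variable will run over the following set.

\begin{lemma}\label{lem:v}
There is a set $\cV\subset\fo_{K_1}\cap H^{2/n_1}B_0$ of $J\geq H^{3/2}$ elements $v\equiv1\bmod m$ such that each $N_1(v)$ is square-free, and the linear forms $x\mapsto\ell(xN(v))$ on $\fo_L$ are non-zero and pairwise non-proportional.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sieve} with $F=N_1$, $A=1+m\fo_{K_1}$ and $R=B_0$, and with $(H^2,\log H)$ in place of $(T,z)$. This produces $\gg H^2(\log\log H)^{-D}$ elements $v\equiv1\bmod m$ of $H^{2/n_1}B_0$ with square-free norm. These norms are positive, and each occurs at most $H^{o(1)}$ times by Lemma \ref{lem:r}. Keep one $v$ for each norm. The pairing $\ell(xx')$ on $L$ is non-degenerate, so the forms are non-zero, and those attached to $v$ and $v'$ are proportional only if $N(v')=sN(v)$ for some $s\in\QQ$. In that case $N_1(v')=s^2N_1(v)$, which forces $N_1(v')=N_1(v)$ and so $v'=v$.
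\end{proof}

We claim that Theorem \ref{thm:int} follows once we know that
$$
\cN=\sum_{u\in\cU}\sum_{v\in\cV}\lambda\big(\ell(N(uv))\big)
$$
is positive. Indeed, a non-zero term gives a solution of \eqref{eq:V} with $y=uv$ and $w\in E_2^\flat\cap\cC_2$, and this solution satisfies (i). We have $T^{-2/n_1}y\in B_1B_0$ and $N_2(T^{-1/n_2}w)=\ell(N(T^{-2/n_1}y))$, so (ii) follows from \eqref{eq:cubes} and \eqref{eq:cone}. Now let $p\notin S$. By construction $p^2$ divides none of $N_1(u)$, $N_1(v)$ and $N_2(w)$. If $p\mid N_1(v)$ then $p\ll H^2$, so that $p\mid P$ and $p\nmid N_1(u)$. This proves (iii).

\subsection{Completion of the proof}

By \eqref{eq:cubes} we have $0<\ell(N(uv))/c<2T$ for all $u\in\cU$ and $v\in\cV$. Hence $\kappa\cN=\cM+\cE$, where
$$
\cM=\sum_{u\in\cU}\sum_{v\in\cV}\one_{E_0}\big(\ell(N(uv))\big),\qquad
\cE=\sum_{u\in\cU}\sum_{v\in\cV}g\big(\ell(N(uv))\big).
$$

We begin with $\cM$. In view of \eqref{eq:m}, the integer $\ell(N(uv))$ lies in $E_0$ as soon as it is coprime to $P$. Fix $v\in\cV$ and consider
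$$
F(u)=N_1(u)\,\ell(N(u)N(v)),
$$
which is a polynomial of degree $3n_1/2\leq D$ with integer coefficients. Let $p\notin S$. Over $\overline\FF_p$, the first factor is a product of independent linear forms. In these coordinates the second factor has the shape of the left hand side of \eqref{eq:split}, with $\delta$ and $\delta'$ replaced by the two images of $\delta N(v)$ in $\overline\FF_p$. These are not both zero, by \eqref{eq:factors}, since $p^2\nmid N_{L/\QQ}(\delta)N_1(v)$. Thus $F$ is non-zero modulo $p$. We apply Lemma \ref{lem:sieve} with $R=B_1$, with $U^2$ in place of $T$, and with $A$ the class modulo $m$ that appears in the definition of $\cU$. It shows that each $v$ contributes $\gg U^2(\log z)^{-D}$ to $\cM$, whence
\begin{equation}\label{eq:main}
\cM\gg JU^2(\log H)^{-D}.
\end{equation}

Turning to $\cE$, put $\alpha(x)=\#\{u\in\cU:N(u)=x\}$ for $x\in\fo_L=\ZZ^2$. This function is supported on $|x|\ll U$. Since $N(u)=N(u')$ implies that $N_1(u)=N_1(u')$, Lemma \ref{lem:r} gives $\sum_x\alpha(x)^2\ll U^2H^{o(1)}$. The Cauchy--Schwarz inequality therefore yields
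$$
\cE^2\ll U^2H^{o(1)}\sum_{\substack{x\in\fo_L\\|x|\ll U}}\Big(\sum_{v\in\cV}g\big(\ell(xN(v))\big)\Big)^2.
$$
The forms $\ell(xN(v))$ have integer coefficients of size $O(H)$, and they are pairwise non-proportional by Lemma \ref{lem:v}. We may thus apply Lemma \ref{lem:orth}, with constant multiples of $U$ and $H$. The progressions that arise have common difference $O(H^2)$, which is less than $z/m$ for large $T$, so that Lemma \ref{lem:g} is available. Recalling that $T=UH$ and $J\geq H^{3/2}$, we obtain
\begin{align*}
\cE^2&\ll U^2H^{o(1)}\big(JUT+J^2T^2H^{-3}\big)\\
&=J^2U^4H^{o(1)}\Big(\frac HJ+\frac1H\Big)\ll J^2U^4H^{-1/2+o(1)}.
\end{align*}
Comparison with \eqref{eq:main} shows that $\cE=o(\cM)$. Hence $\cN>0$ for all sufficiently large $T$. This proves Theorem \ref{thm:int}, and with it Theorems \ref{thm:SA} and \ref{thm:fib}.

\end{document}
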